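# The Exponents of the CEO Problem under Logarithmic Loss Are Uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exponential error bounds for the CEO problem under logarithmic loss, the multi-sensor form of information bottleneck source coding. Its rate-distortion region has a single-letter description. With one sensor, so do its error exponent and its strong converse exponent, and Wu and Joudeh asked whether this extends to several sensors. We answer in the negative for both exponents. With two sensors, it is undecidable whether the error exponent is at most $\log 3$ or at least any prescribed larger integer. Hence no algorithm approximates it within any constant factor, and no effective family of sphere packing bounds is tight. With three sensors, the strong converse exponent cannot be approximated within any additive constant.

We also give a code-level duality with the broadcast channel. It shows that the two-sensor strong converse exponent determines the capacity region of every two-receiver broadcast channel. The uncomputability results rest on a sharp second-order bound on the output entropy of a weak channel driven by an arbitrary coupling of two memoryless sequences.

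## I. Introduction

In the CEO problem [1], $K$ sensors observe a memoryless source $X^n$ through independent discrete memoryless channels (DMCs). They describe their observations $Y_1^n,\dots,Y_K^n$ to one receiver at rates $\mathbf R=(R_1,\dots,R_K)$. Under logarithmic loss, the receiver answers with a pmf $\hat P$ on $\mathcal X^n$ and is charged $-\frac1n\log\hat P(X^n)$. The case $K=1$ is information bottleneck (IB) source coding.

This is one of the few lossy problems with several encoders whose region is known. Courtade and Weissman [2] showed that distortion $\Delta$ is achievable if and only if, for some time-sharing variable $Q$ and test channels $P_{U_k|Y_kQ}$,

$$\sum_{k\in\mathcal S}R_k+\Delta\ \ge\ \sum_{k\in\mathcal S}I(Y_k;U_k|X,Q)+H(X|U_{\mathcal S^c},Q)\qquad\text{for all }\mathcal S\subseteq[K].\tag{1}$$

### A. Exponential Error Bounds

Inside the region, one asks how fast the probability of exceeding $\Delta$ can vanish. Outside it, one asks how fast the probability of meeting $\Delta$ must vanish. For $K=1$, Wu and Joudeh [3] answered both questions with single-letter formulas. They proposed the CEO problem as the next step, and took (1) as an indication that tight bounds might exist there too. We show that no formula that can be evaluated by an algorithm gives either exponent in general.

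### B. Connections to Broadcast Channels

Distributed source coding and broadcasting have similar rate expressions, and this duality has often been studied; see [4] and its references. In the strong converse regime the relation is exact. The sensors of a CEO code act as the receivers of a broadcast code, and the CEO acts as its transmitter.

### C. Contributions and Organization

Theorem 1 shows that the error exponent is uncomputable with two sensors, the smallest number not covered by [3]. Theorem 2 does the same for the strong converse exponent with three sensors. Theorem 3 is the duality. Theorems 1 and 2 both follow from Theorem 4, which concerns the least output entropy of a two-input DMC.

Section II sets up the problem, Section III states the results, and Section IV collects tools. Sections V–X contain the proofs, and Section XI concludes. Two lemmas are proved in the appendices.

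### D. Literature Review

The error exponent of remote source coding with one encoder and additive distortion is due to Weissman and Merhav [5]. For source coding with a helper, error exponent bounds appear in [6] and the exact strong converse exponent in [7]. Watanabe [8] found the strong converse exponent of Wyner–Ziv coding. The capacity region of the two-receiver broadcast channel remains unknown, and Marton's inner bound [9] was recently shown to be suboptimal [10].

Li [11] proved that network coding is undecidable. Boche and Deppe [12] studied the non-computability of the channel reliability function when the channel entries are computable real numbers.

The closest works are recent reductions from $\mathrm{MIP}^*=\mathrm{RE}$ [13] and its refinement [14]. Wydaeghe [15] treats Gaussian networks, and Xiao [16] treats quantum capacity. The survey in [15] also reports results of Peng for discrete relay and one-sided interference channels.

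We share with [15], [16] the idea that the blocklength plays the role of the unbounded dimension of a strategy. Both works also compare entropies as the strength of an observation varies, and [16] uses weak signals with letterwise corrections. Quadratic forms in orthogonal block matrices, which we use in Section X, are familiar from quantum XOR games [17].

### E. Notation

Logarithms are natural, $h$ is the binary entropy function, $d_H$ is the Hamming distance, and $[K]=\{1,\dots,K\}$. For a finite alphabet $\mathcal U$, let

$$\omega_{\mathcal U}(x)=h(\min\{x,1/2\})+x\log|\mathcal U|.$$

The Euclidean norm is $|\cdot|$, the Hilbert–Schmidt norm is $\|\cdot\|$, and $\Phi$ is the standard Gaussian law in the relevant dimension. Throughout, $\mathsf M$ is a Turing machine run on empty input.

## II. Problem Setup

Let $(X_i,Y_{1i},\dots,Y_{Ki})$ be i.i.d. with law $P_X\prod_kW_k(y_k|x)$ on finite alphabets. Sensor $k$ sends $M_k=f_k(Y_k^n)\in\mathcal M_k$, where $|\mathcal M_k|=\lfloor e^{nR_k}\rfloor$. Write $\mathcal M=\prod_k\mathcal M_k$. The receiver maps the messages to a pmf $\hat P$ on $\mathcal X^n$. Let $p_{\rm e}(n,\mathbf R,\Delta)$ be the least probability that $-\frac1n\log\hat P(X^n)>\Delta$, and let $p_{\rm c}=1-p_{\rm e}$. Put $\Delta_{\min}=H(X|Y_1,\dots,Y_K)$.

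### A. Error and Strong Converse Exponents

Define

$$E(\mathbf R,\Delta)=\liminf_{n\to\infty}-\tfrac1n\log p_{\rm e},\qquad F(\mathbf R,\Delta)=\lim_{n\to\infty}-\tfrac1n\log p_{\rm c}.$$

The second limit exists because $p_{\rm c}$ is supermultiplicative in $n$. All our statements about $E$ also hold with $\limsup$. An *instance* consists of the alphabets, a rational joint pmf, and rational $(\mathbf R,\Delta)$.

### B. Differences from Previous Studies

The results in [15], [16] concern first-order limits. Here the first-order limit (1) is computable, so the difficulty must be placed on exponentially rare events. In contrast to [12], our inputs are finite lists of rationals, and the two cases to be distinguished are separated by a gap.

## III. Main Results and Discussions

### A. Error Exponent

**Theorem 1.** *There is an algorithm that, given $\mathsf M$ and an integer $t\ge2$, outputs a two-sensor instance such that*

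$$E(\mathbf R,\Delta)\ge t\ \text{ if }\mathsf M\text{ halts},\qquad \tfrac1{20}\le E(\mathbf R,\Delta)\le\log3\ \text{ otherwise}.$$

*Proof.* See Sections V and VI. ∎

The exponent is positive in both cases, so the operating point is always achievable.

**Corollary 1.** *The following hold for two-sensor instances.*

1. *No algorithm approximates $E$ within a fixed additive constant or a fixed factor.*
2. *Suppose that an algorithm lists valid upper bounds on $E$, possibly infinitely many. For every $t\ge2$ there is an instance with $E\le\log3$ on which all of them are at least $t$.*
3. *Suppose that an algorithm always halts with a valid lower bound on $E$. For every $t\ge2$ there is an instance with $E\ge t$ on which this bound is at most $2$.*

*Proof.* For the first claim, take $t$ large in Theorem 1. If the second failed, waiting for a bound below $t$ would certify that $\mathsf M$ does not halt. If the third failed, comparing the bound with $2$ would decide halting. ∎

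The source in Theorem 1 has three modes, chosen at random in each letter and hidden from sensor 1. Each mode sets sensor 1 a different task. When the modes are mixed, sensor 2 can move rate between letters on which it has different values, and this gain covers any shortfall of sensor 1. The gain disappears when all letters have the same mode, an event of probability $3^{-n}$ for each mode. To reach an exponent above $\log3$, a single encoder must therefore solve all three tasks.

### B. Strong Converse Exponent

**Theorem 2.** *There is an algorithm that, given $\mathsf M$ and an integer $t\ge1$, outputs a three-sensor instance with $\Delta>\Delta_{\min}$ and a rational $F_0$ such that*

$$0<F(\mathbf R,\Delta)\le F_0\ \text{ if }\mathsf M\text{ halts},\qquad F(\mathbf R,\Delta)\ge F_0+t\ \text{ otherwise}.$$

*In particular, $F$ cannot be approximated within any additive constant.*

*Proof.* See Sections VII and VIII. ∎

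### C. Connections to Broadcast Channels

Regard $W=\prod_kW_k$ as a broadcast channel with private messages, and let $\mathcal C(W)$ be its capacity region. Let $s_n(\mathbf R)$ be the largest average probability that all receivers decode correctly, for message sets $\mathcal M_k$.

**Theorem 3.** *Let $X$ be uniform. For every $K$ and $n$,*

$$p_{\rm c}(n,\mathbf R,0)=|\mathcal X|^{-n}\,|\mathcal M|\,s_n(\mathbf R).\tag{2}$$

*For $K=2$, we have $\mathbf R\in\mathcal C(W)$ if and only if $F(\mathbf R,0)=\log|\mathcal X|-R_1-R_2$.*

*Proof.* See Section IX. ∎

The capacity region depends only on the marginal channels, so every two-receiver broadcast channel is covered. The level $\Delta=0$ in this theorem may lie below $\Delta_{\min}$.

### D. Minimum Output Entropy over Couplings

Let $V$ be a DMC from $\mathcal A\times\mathcal A$ to $\mathcal Z$, and put $a=\log|\mathcal A|$. We write $Z^n$ for its output on input $(A^n,B^n)$. The input is a *uniform coupling* if each of $A^n$ and $B^n$ is uniform on $\mathcal A^n$.

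**Theorem 4.** *There is an algorithm that, given $\mathsf M$, outputs a rational DMC $V$ and rationals $\theta>0$ and $0<\delta<1$ with the following properties.*

*(a) If $\mathsf M$ halts, some uniform coupling of some length $d$ has $A_i$ independent of $B_i$ for each $i$, and $H(Z^d)\le d\theta$.*

*(b) If $\mathsf M$ does not halt, then for every $n$ and every finite Markov chain $U\to(A^n,B^n)\to Z^n$,*

$$\min\{H(A^n|U),H(B^n|U)\}\ge n(a-\delta)\quad\Longrightarrow\quad H(Z^n|U)>n(\theta+\delta).$$

*Proof.* See Section X. ∎

The difficulty lies in (b). The coupling may be nonlinear, or may hide a codeword that becomes decodable at some signal strength. Lemma 6 shows that, for a weak Gaussian channel, such couplings gain nothing at second order over linear ones.

## IV. Preliminaries

### A. Log-loss and Lists

The following observation is due to Shkel and Verdú [18].

**Lemma 1.** *Some pmf has loss at most $\Delta$ on every element of $\mathcal L\subseteq\mathcal X^n$ if and only if $|\mathcal L|\le e^{n\Delta}$.*

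We may therefore assume that the receiver outputs a list of at most $e^{n\Delta}$ sequences.

### B. Couplings and Hamming Distance

We use four standard facts.

- **(F1)** A Hamming ball of radius $xn$ in $\mathcal U^n$ has at most $e^{n\omega_{\mathcal U}(x)}$ points. If $\mathbb E\,d_H(U^n,\tilde U^n)\le xn$, then $H(U^n|\tilde U^n)\le n\omega_{\mathcal U}(x)$.
- **(F2)** Any law $Q$ can be coupled to a product law $P$ with expected Hamming distance at most $\sqrt{nD(Q\|P)/2}$ (Marton [19]).
- **(F3)** Consequently, for fixed $\beta>0$ and large $n$, if $P$ is a product law and $P(\Lambda)\ge1/2$, then the points farther than $\beta n$ from $\Lambda$ have probability at most $e^{-\beta^2n}$.
- **(F4)** Every uniform coupling is a mixture of couplings $(A^n,\pi(A^n))$ with $\pi$ a bijection (Birkhoff).

### C. Two Lemmas for Broadcast Codes

The first lemma conditions on success, as in [19], [20].

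**Lemma 2.** *Suppose that a broadcast code succeeds with average probability at least $e^{-n\beta}$. Then there is a law for $M=(M_1,\dots,M_K)$ such that, with the same encoder and channel,*

$$H(M)\ge\log|\mathcal M|-n\beta,\qquad H(M_k|Y_k^n)\le n\,\omega_{\mathcal Y_k}\big(\sqrt{\beta/2}\big).$$

*Proof.* Let $Q$ be the law of the messages and outputs conditioned on success. Its divergence from the original law is at most $n\beta$. Draw $M$ from $Q_M$. The chain rule gives the first bound. By the chain rule, (F2) and Jensen's inequality, outputs $\tilde Y^n\sim Q(\cdot|M)$ can be coupled to the true outputs at expected distance at most $n\sqrt{\beta/2}$. Since $M_k$ is a function of $\tilde Y_k^n$, (F1) gives the second bound. ∎

**Lemma 3.** *Let $(G^n,U^n)$ have any law on $\mathbb Z_\kappa^n\times\mathcal U^n$. Let $\psi_1,\dots,\psi_n$ be i.i.d. uniformly random maps $\mathcal U\to\mathbb Z_\kappa$, independent of this pair, and put $Y_i=G_i+\psi_i(U_i)$. Then*

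$$H(Y^n|\psi^n)\ge H(U^n)-n|\mathcal U|/\kappa.$$

*Proof.* Two inputs $(g,u)$ and $(g',u')$ give the same $Y^n$ with probability at most $\kappa^{-d_H(u,u')}$. By Jensen's inequality, $H(Y^n|\psi^n)\ge-\mathbb E\log\rho(U^n)$, where $\rho(u)=\sum_{u'}P(u')\kappa^{-d_H(u,u')}$. Since $\sum_u\rho(u)\le(1+|\mathcal U|/\kappa)^n$, the claim follows from Gibbs' inequality. ∎

### D. A Covering Lemma

**Lemma 4.** *From $\eta\in(0,1)$, $|\mathcal A|$ and $|\mathcal Z|$ one can compute $c>0$ with the following property. Suppose that the coupling in Theorem 4(a) exists. Let $(A^m,B^m)$ be uniform on $\mathcal A^m\times\mathcal A^m$. For all large $m$, there are a description $f=f(A^m,B^m)$ with at most $e^{m(a+\eta)}$ values and three lists:*

- *$\mathcal L_1(f,A^m)$ and $\mathcal L_2(f,B^m)$, each of size at most $e^{m\eta}$;*
- *$\mathcal L_3(f)$, of size at most $e^{m(\theta+\eta)}$.*

*With probability at least $1-e^{-cm}$, the first two lists contain $(A^m,B^m)$ and the third contains $Z^m$.*

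The proof is in Appendix A. It is essential that $c$ does not depend on the length $d$ of the coupling.

## V. Achievability Proof of Theorem 1

### A. Source Construction

Take $(V,\theta,\delta)$ from Theorem 4, put $\eta=\delta/18$, and take $c$ from Lemma 4. Choose an integer $L$ and an even integer $N$ such that

$$b:=L\log2\ge4(a+\log|\mathcal Z|+\theta),\qquad N\eta\ge2,\qquad N\min\{c,2\eta^2/L\}\ge t.\tag{3}$$

One source letter has a *mode* $J$, uniform on $\{1,2,3\}$, and $N$ independent *slots*. Each slot holds:

- a uniform triple $(A,B,A_0)\in\mathcal A^3$, and $Z\sim V(\cdot|A,B)$;
- $2L$ independent triples of fair bits $(G,G',T)$.

The mode determines the following variables and constants.

| $J$ | $S$ | $X_0$ | $\tilde G$ | $\lambda_J$ | $\varphi_J$ |
|---|---|---|---|---|---|
| 1 | $A$ | $(A,B)$ | $G'$ | $0$ | $\theta$ |
| 2 | $B$ | $(A,B)$ | $G$ if $T=1$, else $G'$ | $1/2$ | $\theta+b/2$ |
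| 3 | $A_0$ | $(A_0,Z)$ | $G$ | $1$ | $b$ |

Thus $\tilde G$ copies $G$ with probability $\lambda_J$, and $\varphi_j=\lambda_jb+\theta\,1\{j\ne3\}$. Given $J$, let $\Omega$ be independent and uniform on a set whose log-size lies in $[N\varphi_J,N\varphi_J+1]$. Collecting all slots, define

$$X=(J,X_0,T,\tilde G,\Omega),\qquad Y_1=(A,B),\qquad Y_2=(J,S,G).$$

If $J\neq3$, then $Y_1$ is a function of $X$. If $J=3$, then $Y_2$ is. Hence $Y_1$ and $Y_2$ are conditionally independent given $X$. Choose any rationals with

$$\frac{R_1}N-a\in[\eta,2\eta],\qquad\frac{R_2}N-a-b\in[\eta,2\eta],\qquad\frac\Delta N-4b-\theta\in[3\eta,4\eta].\tag{4}$$

A block of $n$ letters has $m=nN$ slots. Let $m_j$ of them have mode $j$, and put $m_*=\max_jm_j$.

### B. Coding Scheme

Suppose that $\mathsf M$ halts. Sensor 1 applies the encoder of Lemma 4 to all $m$ slots.

Sensor 2 sends $J^n$ and $S^m$. It also sends all the bits $G$ of the $m/2$ slots with the largest $\lambda$, breaking ties by position. Call these the *upper* slots. The description costs $n\log3+ma+mb\le nR_2$ nats.

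The receiver forms the product of three lists.

*List for $(T,\tilde G)$.* Let $\nu(T)$ be the number of transmitted bits $G$ that are copied into $\tilde G$. Given $J^n$, its mean is $\bar\nu=2L\sum_{\rm upper}\lambda$. List all pairs $(T,\tilde G)$ that agree with the transmitted bits and have $\nu(T)\ge\bar\nu-m\eta$. The log-size is at most $4bm-\bar\nu\log2+m\eta$.

Let $\lambda^\circ$ be the smallest $\lambda$ among the upper slots. Then

$$\sum_{\rm upper}\lambda-\sum_{\rm lower}\lambda=\sum_{\rm slots}|\lambda-\lambda^\circ|\ge\tfrac12(m-m_*).$$

Hence $\bar\nu\log2\ge b\sum_j\lambda_jm_j+\frac b2(m-m_*)$.

*List for $\Omega$.* List all values. The log-size is at most $b\sum_j\lambda_jm_j+\theta(m-m_3)+n$. The first two lists together have log-size at most

$$4bm+\theta(m-m_3)-\tfrac b2(m-m_*)+2m\eta.\tag{5}$$

*List for $X_0$.* Fix a most frequent mode.

- If it is mode 1, the receiver knows $A$ on $m_*$ slots. It enumerates $A$ on the other slots, applies $\mathcal L_1$, and enumerates $Z$ on the slots of mode 3.
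- If it is mode 2, the receiver does the same with $B$ and $\mathcal L_2$.
- If it is mode 3, the receiver applies $\mathcal L_3$ and enumerates the missing member of $(A,B)$ on the other slots.

In each case, the log-size of this list plus $\theta(m-m_3)$ is at most

$$m(\theta+\eta)+(m-m_*)(a+\log|\mathcal Z|+\theta).$$

By (3)–(5), the product list has log-size at most $m(4b+\theta+3\eta)\le n\Delta$.

### C. Exponent Analysis

The sequences $(A^m,B^m,Z^m)$ are independent of $J^n$. By Lemma 4 and Hoeffding's inequality, the error probability given any $J^n$ is at most $e^{-cm}+e^{-2\eta^2m/L}$ for large $n$. Hence $E\ge t$ by (3).

Whether or not $\mathsf M$ halts, the receiver can also ignore sensor 1 and list every $X_0$ consistent with $S^m$. This costs at most $m(a+\log|\mathcal Z|)\le bm/4$. If $m_*\le m/2$, the negative term in (5) absorbs this cost. The Chernoff bound gives $\mathbb P\{m_*>m/2\}\le3(8/9)^{n/2}$. Hence $E\ge\frac12\log\frac98>\frac1{20}$ in all cases.

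## VI. Converse Proof of Theorem 1

Suppose that $\mathsf M$ does not halt, and put $\epsilon=N\eta/\log|\mathcal X|$. We show that every code has error probability greater than $\epsilon3^{-n}$, which gives $E\le\log3$.

Assume otherwise. Fix $j$ and condition on $J^n=(j,\dots,j)$. The conditional error probability is at most $\epsilon$, so Fano's inequality for lists gives

$$H(X^n|M_1,M_2)\le n\Delta+\log2+m\eta\le m(4b+\theta+6\eta).\tag{6}$$

In the rest of this section, each variable denotes its whole sequence over the $m$ slots. Independence gives

$$H(X^n|M_1)\ge H(X_0|M_1)+m(4b+\varphi_j).\tag{7}$$

Put $u=I(M_2;S|M_1)\le H(S|M_1)$. The variable $S$ is a function of $X_0$. Given $S$, the triple $(M_2,T,\tilde G)$ is independent of $(X_0,M_1)$. Therefore

$$I(M_2;X^n|M_1)=u+I(M_2;T,\tilde G|S).$$

Let $\mathcal J$ be the set of copied positions. It is independent of $(S,G)$ and contains each position with probability $\lambda_j$. For each fixed $\mathcal J$, independence of the bits gives

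$$I(M_2;G_{\mathcal J}|S)\le\sum_{l\in\mathcal J}I(G_l;M_2,G^{l-1}|S).$$

Averaging over $\mathcal J$, we obtain

$$I(M_2;T,\tilde G|S)\le\lambda_jI(M_2;G|S)=\lambda_jH(M_2|S,M_1)\le\lambda_j(nR_2-u).$$

Thus $I(M_2;X^n|M_1)\le\lambda_jnR_2+(1-\lambda_j)H(S|M_1)$. Combining this with (4), (6) and (7) yields

$$H(X_0|M_1)-(1-\lambda_j)H(S|M_1)\le m\big[\lambda_j(a+2\eta)+\theta\,1\{j=3\}+6\eta\big].$$

The law of $(A,B,Z,M_1)$ does not depend on $j$. The three modes therefore give, simultaneously,

$$\begin{aligned}
H(A,B|M_1)-H(A|M_1)&\le6m\eta,\\
H(A,B|M_1)-\tfrac12H(B|M_1)&\le m(a/2+7\eta),\\
H(Z|M_1)&\le m(\theta+8\eta).
\end{aligned}$$

The rate of sensor 1 gives $H(A,B|M_1)\ge m(a-2\eta)$. Hence $H(A|M_1)\ge m(a-8\eta)$ and $H(B|M_1)\ge m(a-18\eta)$. Since $\delta=18\eta$, this contradicts Theorem 4(b) with $U=M_1$. ∎

## VII. Achievability Proof of Theorem 2

### A. Channel and Source Construction

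Take $(V,\theta,\delta)$ from Theorem 4, and now put $\eta=\delta/33$. Choose $\kappa$ with $\max\{|\mathcal A|,|\mathcal Z|\}/\kappa\le\eta$ and $g:=\log\kappa>\theta+1$.

Define a broadcast channel $W$ with input $(A,B,G_2,G_3)\in\mathcal X=\mathcal A^2\times\mathbb Z_\kappa^2$ and outputs

$$Y_1=A,\qquad Y_2=(B,\psi_2,G_2+\psi_2(A)),\qquad Y_3=(\psi_3,G_3+\psi_3(Z)).$$

Here $Z\sim V(\cdot|A,B)$, and $\psi_2:\mathcal A\to\mathbb Z_\kappa$ and $\psi_3:\mathcal Z\to\mathbb Z_\kappa$ are fresh independent uniformly random maps. The outputs are conditionally independent given the input.

Put $\mathbf R^*=(a,g,g-\theta)$, and choose nonnegative rationals $R_k\in[R_k^*-\eta,R_k^*]$. Choose a rational $\beta\in(0,\eta]$ such that $\omega_{\mathcal Y_k}(\sqrt{\beta/2})\le\eta$ for all $k$.

To place the instance above $\Delta_{\min}$, we add a set $\mathcal X'$ of new source letters. Put $\Delta=\beta/4$, and choose rationals $p,x\in(0,1/2)$ with

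$$p\log|\mathcal X|<\Delta,\qquad h(x)+x\log(|\mathcal X|/p)\le\beta/4.\tag{8}$$

With probability $p$, the source letter is uniform on $\mathcal X$ and is observed through $W$. Otherwise it is uniform on $\mathcal X'$, and every sensor sees it exactly. Thus $\Delta_{\min}\le p\log|\mathcal X|<\Delta$.

The probability of a new letter is $\varrho$ times that of an old one, where $\varrho=(1-p)|\mathcal X|/(p|\mathcal X'|)$. Take $|\mathcal X'|$ so large that $\varrho^x\le e^{-\beta}$. Finally, put

$$F_*=\log(|\mathcal X|/p)-R_1-R_2-R_3.$$

### B. Coding Scheme and Exponent Analysis

Suppose that $\mathsf M$ halts. By (F4) and concavity of entropy, there is a bijection $\pi$ of $\mathcal A^d$ for which the input $(A^d,\pi(A^d))$, with $A^d$ uniform, gives $H(Z^d)\le d\theta$.

Use $W$ in blocks of length $d$. Let the first message be the sequence $A$ itself, and set $B^d=\pi(A^d)$ in each block. Receiver 2 inverts $\pi$ and recovers $G_2$ exactly. Receiver 3 sees an additive channel that is memoryless across blocks, with capacity at least $dg-H(Z^d)$ per block. Hence $\mathbf R^*\in\mathcal C(W)$.

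For any $\mathbf R\in\mathcal C(W)$ we have $s_n(\mathbf R)=e^{-o(n)}$, by using a reliable code of slightly smaller rates on a subset of the messages.

Now let the sensors run the broadcast decoders. Let the CEO output the broadcast codeword of the messages it receives. Then

$$p_{\rm c}\ge(p/|\mathcal X|)^n|\mathcal M|\,s_n(\mathbf R),$$

so $F\le F_*$. On the other hand, all lists together contain at most $|\mathcal M|e^{n\Delta}$ sequences, each of probability at most $(p/|\mathcal X|)^n$. Hence $F\ge F_*-\Delta>0$.

## VIII. Converse Proof of Theorem 2

Suppose that $\mathsf M$ does not halt.

### A. Bound for the Broadcast Channel

We claim that

$$s_n(\mathbf R)<e^{-n\beta}\quad\text{for all large }n.\tag{9}$$

Otherwise apply Lemma 2, and suppress the superscript $n$. For large $n$, the resulting message law satisfies

$$I(M_k;Y_k)\ge n(R_k^*-4\eta),\qquad\sum_kH(M_k)-H(M)\le n\eta.$$

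*Receiver 1.* We get $H(A)\ge n(a-4\eta)$ and $H(A|M_1)\le4n\eta$. Therefore

$$I(A;M_2,M_3)\le I(M_1;M_2,M_3)+H(A|M_1)\le5n\eta,$$

and $H(A|M_2,M_3)\ge n(a-9\eta)$.

*Receiver 2.* Lemma 3, applied conditionally on $(B,M_2)$, gives

$$I(M_2;Y_2)\le H(B)+ng-H(A,B|M_2)+n\eta.$$

Hence $H(A,B|M_2)\le H(B)+5n\eta$. Since $H(A|M_2)\ge n(a-9\eta)$, it follows that $H(B)\ge n(a-14\eta)$ and $H(B|A,M_2)\le14n\eta$. Consequently

$$I(B;M_3)\le I(M_1,M_2;M_3)+H(A|M_1)+H(B|A,M_2)\le19n\eta,$$

and $H(B|M_3)\ge n(a-33\eta)$.

*Receiver 3.* Lemma 3 gives $I(M_3;Y_3)\le ng-H(Z|M_3)+n\eta$. Hence $H(Z|M_3)\le n(\theta+5\eta)$.

These bounds contradict Theorem 4(b) with $U=M_3$. This proves (9).

### B. Main Proof

Fix a CEO code, and assume without loss of generality that its lists are nonempty. For $\mathbf m\in\mathcal M$, let $\mathbf x(\mathbf m)$ be the listed sequence that contributes most to the success probability. Let $\nu(\mathbf m)$ be its number of new letters. Then

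$$p_{\rm c}\le e^{n\Delta}\Big(\frac p{|\mathcal X|}\Big)^n\sum_{\mathbf m}\varrho^{\nu(\mathbf m)}\,\mathbb P\{M=\mathbf m\mid X^n=\mathbf x(\mathbf m)\}.\tag{10}$$

The terms with $\nu(\mathbf m)>xn$ sum to at most $|\mathcal M|e^{-n\beta}$.

Group the other terms by their *pattern*, that is, by the positions and values of the new letters. For a fixed pattern, the observations at those positions are constants, which broadcast receivers can insert themselves. Each group therefore defines part of a code for $W$, and its conditional probabilities sum to at most $|\mathcal M|s_n(\mathbf R)$. By (8), the total weight of the patterns is

$$\sum_{\nu\le xn}\binom n\nu(\varrho|\mathcal X'|)^\nu\le e^{nh(x)}(|\mathcal X|/p)^{xn}\le e^{n\beta/4}.$$

Substituting these bounds and (9) into (10) gives $F\ge F_*+\beta/2$.

Finally, replace the source by its $N$-fold product and multiply $(\mathbf R,\Delta)$ by $N$. This multiplies $F$ and $\Delta_{\min}$ by $N$. Choose $N$ with $N\beta/2\ge t+1$, and a rational $F_0\in[NF_*,NF_*+1]$. ∎

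## IX. Proof of Theorem 3

At $\Delta=0$ the receiver outputs one sequence $\mathbf x(\mathbf m)$. Its success probability is

$$|\mathcal X|^{-n}\sum_{\mathbf m\in\mathcal M}\ \prod_kW_k^n\big(f_k^{-1}(m_k)\,\big|\,\mathbf x(\mathbf m)\big).$$

The sum equals $|\mathcal M|$ times the success probability of the broadcast code with encoder $\mathbf x(\cdot)$ and decoders $f_k$. Maximizing over codes gives (2).

Now let $K=2$. By (2), the stated equality for $F$ is equivalent to $s_n(\mathbf R)=e^{-o(n)}$. As noted in Section VII-B, this holds when $\mathbf R\in\mathcal C(W)$.

Conversely, if $s_n(\mathbf R)=e^{-o(n)}$, then Lemma 2 gives message laws with

$$I(M_k;Y_k^n)\ge nR_k-o(n),\qquad I(M_1;M_2)=o(n).$$

Marton's theorem [9] says that nonnegative rates satisfying $R_k\le I(U_k;Y_k)$ and $R_1+R_2\le I(U_1;Y_1)+I(U_2;Y_2)-I(U_1;U_2)$ lie in the capacity region. Apply it to $W^n$ with $U_k=M_k$, and let $n\to\infty$. Since $\mathcal C(W)$ is closed, it contains $\mathbf R$. ∎

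## X. Proof of Theorem 4

Matrix symbols in this section and in Appendix B are local. The letter $C$ denotes constants that are computable from $\mathsf M$. They do not depend on $n$, on the coupling, or on the signal strength.

### A. A Quadratic Problem

A *block matrix* is an array of real $n\times n$ blocks. A constant matrix acts on it as its tensor product with $I_n$. A block matrix is *hollow* if every block has zero diagonal, and a *contraction* if its operator norm is at most one.

**Lemma 5.** *From $\mathsf M$ one can compute rational $r\times r$ matrices $P$ and $T$, with $P$ diagonal, and rationals $v$ and $\gamma_1>0$, such that*

$$S=\begin{pmatrix}P&T^\top\\T&P\end{pmatrix}$$

*is positive definite and the function*

$$q(W)=\tfrac1n\operatorname{Tr}\big(PWPW^\top+TWTW\big)$$

*has the following properties. If $\mathsf M$ halts, then $q(W)=v$ for some $n$ and some hollow orthogonal $W$. Otherwise $q(W)\le v-\gamma_1$ for all $n$ and all contractions $W$.*

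The proof is in Appendix B. Let $q^*$ be the supremum of $q$ over all $n$ and all contractions. Put

$$\Gamma_W=\begin{pmatrix}I&W\\W^\top&I\end{pmatrix},\qquad c_0=2\operatorname{Tr}(P^2+T^\top T),\qquad\ell(x,y)=4y^\top(PT+TP)x.$$

Multiplying out gives

$$\|S^{1/2}\Gamma_WS^{1/2}\|^2=n\big(c_0+2q(W)\big)+4\operatorname{Tr}\big((PT+TP)W\big).\tag{11}$$

### B. A Weak-Signal Bound for Arbitrary Couplings

Let $\mathsf A$ and $\mathsf B$ be standard Gaussian vectors in $(\mathbb R^r)^n$, with an arbitrary joint law. Put $\mathsf X=(\mathsf A,\mathsf B)$ and $\xi=S^{1/2}\mathsf X$. Let $\mathsf Z_s=\sqrt s\,\xi+\mathsf N$, where $\mathsf N\sim\Phi$ is independent of $\mathsf X$.

**Lemma 6.** *There is a computable $s_0>0$ such that, for $\varepsilon\le s_0$,*

$$D(P_{\mathsf Z_\varepsilon}\|\Phi)\le\frac{\varepsilon^2}4\mathcal V+C\varepsilon^{17/8}n,\qquad\text{where }\ \mathcal V=n(c_0+2q^*)+\sum_{i=1}^n\mathbb E\,\ell(\mathsf A_i,\mathsf B_i).$$

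*Proof.* Write $\mathsf Z=\mathsf Z_s$, and define

$$m(\mathsf Z)=\mathbb E[\xi|\mathsf Z],\qquad\Sigma=\operatorname{Cov}(\xi|\mathsf Z),\qquad y(s)=\mathbb E|m|^2.$$

All moments of $\xi$ are finite. The standard identities for Gaussian channels [21], [22] give

$$\frac{d}{ds}D(P_{\mathsf Z}\|\Phi)=\frac y2,\qquad y'=\mathbb E\|\Sigma\|^2,\qquad\nabla_{\mathsf N}m=\sqrt s\,\Sigma.\tag{12}$$

A law with mean $\mu$ has divergence at least $|\mu|^2/2$ from $\Phi$. Applying this to $\mathsf A$ and $\mathsf B$ separately, we get for every random variable $U$

$$\mathbb E\big|\mathbb E[\xi|U]\big|^2\le C\,I(\mathsf X;U).\tag{13}$$

Since $I(\mathsf X;\mathsf Z)\le\frac s2\mathbb E|\xi|^2\le Csn$, it follows that $y\le Csn$.

Below, $\tilde{\mathsf X}=(\tilde{\mathsf A},\tilde{\mathsf B})$ is a sample from the posterior of $\mathsf X$ given $\mathsf Z$, conditionally independent of everything else. It has the same law as $\mathsf X$.

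*Step 1: Hermite expansion.* Given $\mathsf X$, expand $m$ in Hermite polynomials of $\mathsf N$. Let $w_j$ be the expected squared norm of the part of degree $j$, and put $\bar\Sigma=\mathbb E[\Sigma|\mathsf X]$. By (12) and Gaussian integration by parts,

$$y=\sum_jw_j,\qquad sy'=\sum_jjw_j,\qquad w_1=s\,\mathbb E\|\bar\Sigma\|^2.$$

Hence $\mathbb E\|\bar\Sigma\|^2\le Cn$, and

$$2y\le sy'+2w_0+s\,\mathbb E\|\bar\Sigma\|^2.\tag{14}$$

*Step 2: the constant term and the large eigenvalues.* Let $\Pi=\Pi(\mathsf X)$ project onto the eigenspaces of $\bar\Sigma$ with eigenvalue above $s^{-3/4}$. Then $\mathbb E\operatorname{rank}\Pi\le Cs^{3/2}n$. With fresh noise $\mathsf N''\sim\Phi$, define

$$\mathsf Z'=\sqrt s\,\xi+\tfrac12\Pi\mathsf N+(I-\Pi/4)^{1/2}\mathsf N''.$$

The pair $(\mathsf X,\mathsf Z')$ has the same law as $(\mathsf X,\mathsf Z)$. Given $\mathsf X$, use a basis adapted to $\Pi$. Corresponding coordinates of the two noises then have correlation $1/2$ or $0$, so every Hermite coefficient contributes a nonnegative amount to $\mathbb E\langle m(\mathsf Z),m(\mathsf Z')\rangle$. Keeping degrees zero and one,

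$$\mathbb E\langle m(\mathsf Z),m(\mathsf Z')\rangle\ge w_0+\frac s2\,\mathbb E\|\bar\Sigma\Pi\|^2.\tag{15}$$

The left side equals $\mathbb E\langle S^{1/2}\tilde{\mathsf X},m(\mathsf Z')\rangle$. By Cauchy–Schwarz, (13) and data processing, it is at most $\sqrt{C\,y\,I(\mathsf Z;\mathsf Z')}$.

To bound this information, let $Q$ be the law of $(\sqrt s\,\xi+\mathsf N,\sqrt s\,\xi+\mathsf N'')$. Convexity of divergence gives $D(P_{\mathsf Z\mathsf Z'}\|Q)\le\frac12\log\frac43\cdot\mathbb E\operatorname{rank}\Pi$. The Donsker–Varadhan inequality gives

$$I(\mathsf Z;\mathsf Z')\le D(P_{\mathsf Z\mathsf Z'}\|\Phi)\le2D(P_{\mathsf Z\mathsf Z'}\|Q)+\log\mathbb E_Q\frac{dQ}{d\Phi}.$$

The last expectation equals $\mathbb E\,e^{2s\langle\xi,\xi'\rangle}$, where $\xi'$ is an independent copy of $\xi$. Separating $\mathsf A$ from $\mathsf B$ by Cauchy–Schwarz shows that $\mathbb E\,e^{\langle u,\xi\rangle}\le e^{C|u|^2}$ for all $u$. In the same way, $\mathbb E\,e^{Cs^2|\xi'|^2}\le e^{C's^2n}$ for small $s$.

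Thus $I(\mathsf Z;\mathsf Z')\le Cs^{3/2}n$, and (15) yields

$$w_0\le Cs^{5/4}n,\qquad\mathbb E\|\bar\Sigma\Pi\|^2\le Cs^{1/4}n.\tag{16}$$

*Step 3: the remaining eigenvalues.* Put

$$\bar\Gamma=S^{-1/2}\bar\Sigma S^{-1/2}=\mathbb E[\operatorname{Cov}(\mathsf X|\mathsf Z)\,|\,\mathsf X],\qquad\Gamma_0=S^{-1/2}\bar\Sigma(I-\Pi)S^{-1/2}.$$

Then $0\preceq\Gamma_0\preceq\bar\Gamma$, and $\Gamma_0$ has operator norm at most $Cs^{-3/4}$.

Let $H_A$ be the positive part of $\Gamma_0^{AA}-I$, where the superscript selects the $\mathsf A$ coordinates. It is a function of $\mathsf X$, and

$$\mathbb E\|H_A\|^2\le\mathbb E\operatorname{Tr}\big(H_A(\bar\Gamma^{AA}-I)\big)\le\mathbb E\big[\tilde{\mathsf A}^\top H_A\tilde{\mathsf A}-\operatorname{Tr}H_A\big].$$

The second inequality uses $\operatorname{Cov}(\mathsf A|\mathsf Z)\preceq\mathbb E[\tilde{\mathsf A}\tilde{\mathsf A}^\top|\mathsf Z]$.

Choose $\tau=s^{3/4}/C$ so that $\tau\le1/4$ and $\tau H_A\preceq I/4$. For fixed $H_A$ and $\mathsf G\sim\Phi$,

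$$\log\mathbb E\exp\big\{\tau(\mathsf G^\top H_A\mathsf G-\operatorname{Tr}H_A)\big\}\le2\tau^2\|H_A\|^2.$$

Apply the Donsker–Varadhan inequality conditionally on $\mathsf X$. Since $\tilde{\mathsf A}\sim\Phi$ and $I(\tilde{\mathsf A};\mathsf X)\le I(\mathsf Z;\mathsf X)\le Csn$, we obtain

$$\mathbb E\|H_A\|^2\le Csn/\tau+2\tau\,\mathbb E\|H_A\|^2.$$

Hence $\mathbb E\|H_A\|^2\le Cs^{1/4}n$. The same holds for the analogous matrix $H_B$.

Put $H=H_A\oplus H_B$ and $\Gamma'=(I+H)^{-1/2}\Gamma_0(I+H)^{-1/2}$. This matrix is positive semidefinite, and its two diagonal parts are at most $I$. Its upper right part $W$ is therefore a contraction, and $0\preceq\Gamma'\preceq\Gamma_W\preceq2I$.

Write $(I+H)^{1/2}=I+H'$. Then $0\preceq H'\preceq H/2$ and $H'^2\preceq H$, so

$$\|\Gamma_0-\Gamma'\|=\|H'\Gamma'+\Gamma'H'+H'\Gamma'H'\|\le4\|H\|.$$

Together with (16), this gives $\mathbb E\|\bar\Gamma-\Gamma'\|^2\le Cs^{1/4}n$. The Hilbert–Schmidt norm is monotone on positive semidefinite matrices, so

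$$\mathbb E\|\bar\Sigma\|^2\le\mathbb E\|S^{1/2}\Gamma_WS^{1/2}\|^2+Cs^{1/8}n.$$

Now apply (11). In its linear term we may replace $W$ by $\bar\Gamma^{AB}$ at a cost of $Cs^{1/8}n$. We may then replace $\mathbb E\bar\Gamma^{AB}$ by $\mathbb E[\mathsf A\mathsf B^\top]$ at a cost of $Cy\le Csn$. The result is

$$\mathbb E\|\bar\Sigma\|^2\le\mathcal V+Cs^{1/8}n.\tag{17}$$

*Step 4: integration.* By (14), (16) and (17), we have $2y\le sy'+s\mathcal V+Cs^{9/8}n$ for $s\le s_0$. Equivalently,

$$\frac d{ds}\,\frac{y-s\mathcal V}{s^2}\ge-Cs^{-15/8}n.$$

Integrate from $s$ to $s_0$, using $y(s_0)\le Cn$ and $|\mathcal V|\le Cn$. This gives $y(s)\le s\mathcal V+Cs^{9/8}n$. Integrating the first identity in (12) completes the proof. ∎

### C. Construction of the Channel

For a rational $\varepsilon>0$, put $u_0=\varepsilon^2(c_0+2v)/4$ and $\gamma=\varepsilon^2\gamma_1/20$. Consider the score

$$\Psi=D(P_{\mathsf Z_\varepsilon}\|\Phi)-\frac{\varepsilon^2}4\sum_i\mathbb E\,\ell(\mathsf A_i,\mathsf B_i).$$

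If $\mathsf M$ does not halt, Lemmas 5 and 6 give $\Psi\le n(u_0-10\gamma+C\varepsilon^{17/8})$.

If $\mathsf M$ halts, take $\mathsf A=W\mathsf B$, where $W$ is the matrix of Lemma 5 with block size $d$. Since $W$ is hollow, $\mathsf A_i$ and $\mathsf B_i$ are independent for each $i$, and the terms in $\ell$ vanish. With $\Sigma_0=S^{1/2}\Gamma_WS^{1/2}$, (11) gives

$$\Psi=\tfrac12\big(\varepsilon\operatorname{Tr}\Sigma_0-\log\det(I+\varepsilon\Sigma_0)\big)\ge d(u_0-C\varepsilon^3).$$

Fix $\varepsilon\le s_0$ so small that $C\varepsilon^{17/8}$ and $C\varepsilon^3$ are both at most $\gamma$.

*Finite alphabets.* Let $\mathcal A$ be a partition of $\mathbb R^r$ into boxes of equal Gaussian measure, and let $\mathcal P$ be a finite partition of $\mathbb R^{2r}$ into boxes. Given two cells $A,B\in\mathcal A$, draw $\mathsf A'$ and $\mathsf B'$ independently from $\Phi$ conditioned on those cells. Let $Z^\circ$ be the cell of $\mathcal P$ containing $\sqrt\varepsilon S^{1/2}(\mathsf A',\mathsf B')+\mathsf N$. Let $Q$ be the law that $\Phi$ induces on $\mathcal P$. Define $\Psi^\circ$ as $\Psi$, with $D(P_{Z^{\circ n}}\|Q^n)$ in place of the divergence and $(\mathsf A',\mathsf B')$ in place of $(\mathsf A,\mathsf B)$.

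Any uniform coupling lifts in this way to a coupling of two standard Gaussian vectors. If $\mathsf M$ does not halt, data processing therefore gives $\Psi^\circ\le n(u_0-9\gamma)$.

If $\mathsf M$ halts, let $(A^d,B^d)$ be the cells of the Gaussian coupling above. This is a uniform coupling with $A_i$ independent of $B_i$. Two approximations separate $\Psi^\circ$ from $\Psi$.

1. *Quantizing the output.* We have $D(P_{\mathsf Z}\|\Phi)=\mathbb E\,D(P_{\mathsf Z|\mathsf X}\|\Phi)-I(\mathsf X;\mathsf Z)$, and quantization reduces the information term. The loss in divergence is therefore at most the loss in the first term. This is $d$ times a single-letter quantity, evaluated at $(\mathsf A_i,\mathsf B_i)\sim\Phi$, which tends to zero as $\mathcal P$ is refined.
2. *Resampling the input within its cell.* This preserves the single-letter laws. For fixed $\mathcal P$ and the same noise, it changes each output cell with a probability that tends to zero as $\mathcal A$ is refined. By (F1), the change in entropy per letter tends to zero as well.

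Both error bounds are computable single-letter quantities that do not involve $W$ or $d$. Choose $\mathcal P$, and then $\mathcal A$, so that each is below $\gamma$. Then $\Psi^\circ\ge d(u_0-3\gamma)$.

*From the score to an entropy.* Define

$$c(A,B)=c_1+\mathbb E\Big[\log Q(Z^\circ)+\tfrac{\varepsilon^2}4\ell(\mathsf A',\mathsf B')\,\Big|\,A,B\Big],$$

where the rational $c_1\ge u_0$ is large enough that $c>0$. Then

$$H(Z^{\circ n})+\sum_i\mathbb E\,c(A_i,B_i)=nc_1-\Psi^\circ.$$

Append to $Z^\circ$ a conditionally independent symbol. It is uniform on $[J_0]$ with probability $c(A,B)/\log J_0$, and equals $0$ otherwise. This raises the output entropy by at least $\sum_i\mathbb E\,c$, and by at most $\sum_i\mathbb E\,c+nh(\max c/\log J_0)$. Take $J_0$ so large that $\max c/\log J_0\le1/2$ and the last term is at most $n\gamma$.

Finally, round the transition probabilities to rationals. By (F1), this can be done so that every output entropy changes by at most $n\gamma$. Call the resulting channel $V$, and put $\theta=c_1-u_0+5\gamma$.

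If $\mathsf M$ halts, then $H(Z^d)\le d\theta$, which proves (a). If it does not, every uniform coupling has $H(Z^n)\ge n(\theta+3\gamma)$.

### D. Nearly Uniform Inputs

Assume the hypothesis of (b). Given $U$, use (F2) to couple each of $A^n$ and $B^n$ to a uniform sequence. On average, at most $n\sqrt{2\delta}$ input positions change. The outputs can be coupled to agree at all other positions. By (F1),

$$H(Z^n|U)\ge n\big(\theta+3\gamma-\omega_{\mathcal Z}(\sqrt{2\delta})\big).$$

Choosing a rational $\delta\in(0,1)$ with $\delta+\omega_{\mathcal Z}(\sqrt{2\delta})<3\gamma$ proves (b). ∎

## XI. Concluding Remarks

The single-letter region of the CEO problem under logarithmic loss does not extend to its exponents. The error exponent is uncomputable with two sensors, and the strong converse exponent is uncomputable with three.

The results have two limits. First, the alphabets are part of the input, so exact formulas for particular sources remain possible. Second, for the strong converse exponent with exactly two sensors we have not proved uncomputability. What we have shown is that a formula for it would also characterize the capacity region of the general two-receiver broadcast channel.

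## Appendix A: Proof of Lemma 4

Choose a rational $\beta>0$ with $2\omega_{\mathcal A}(2\beta)\le\eta$ and $\beta+\omega_{\mathcal Z}(3\beta)\le\eta$. Call a pair of sequences *balanced* if its joint type is within total variation $\beta$ of the uniform law on $\mathcal A^2$.

*A good matching.* Concatenate independent copies of the coupling in Theorem 4(a), and fill the remaining positions with independent uniform pairs. By the law of large numbers, the input is balanced with probability tending to one. Likewise, $Z^m$ lies with probability tending to one in a set $\Lambda$ of size at most $e^{m(\theta+\beta)}$.

Call a balanced pair *good* if $V^m(\Lambda|\cdot)\ge1/2$ there. Good pairs have probability tending to one. By (F4), for large $m$ some bijection of $\mathcal A^m$ has at least half of its graph good. Keep those good points of the graph that lie in the most popular joint type class $\mathcal T$. They form a set $\mathcal B\subseteq\mathcal T$ with

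$$|\mathcal B|\ge\tfrac12e^{ma}(m+1)^{-|\mathcal A|^2}.$$

Within $\mathcal B$, either sequence of a pair determines the other.

*Covering.* We use Ahlswede's argument [23]. A random coordinate permutation $\sigma$ puts a given point of $\mathcal T$ in $\sigma\mathcal B$ with probability $|\mathcal B|/|\mathcal T|$. Hence, for large $m$, at most $e^{m(a+\eta)}$ sets $\sigma\mathcal B$ cover $\mathcal T$.

*Encoder.* A uniform pair $(A^m,B^m)$ is unbalanced with probability at most $(m+1)^{|\mathcal A|^2}e^{-2\beta^2m}$. If it is balanced, it lies within Hamming distance $2\beta m$ of some $(A',B')\in\mathcal T$. The encoder sends a $\sigma$ with $(A',B')\in\sigma\mathcal B$.

*Lists.* Given $\sigma$ and $A^m$, there are at most $e^{m\omega_{\mathcal A}(2\beta)}$ choices of $A'$. Each determines $B'$, which leaves at most as many choices of $B^m$. This defines $\mathcal L_1$, and $\mathcal L_2$ is symmetric.

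Let $\mathcal L_3$ be the set of points within distance $3\beta m$ of $\sigma\Lambda$. Couple $Z^m$ to the output on input $(A',B')$, so that they agree wherever the inputs agree. By (F3), the latter output is within $\beta m$ of $\sigma\Lambda$, except with probability $e^{-\beta^2m}$.

The list sizes follow from (F1), and $c=\beta^2/2$ suffices. ∎

## Appendix B: Proof of Lemma 5

Write $\operatorname{tr}=\operatorname{Tr}/n$ and $\|X\|_2^2=\operatorname{tr}(X^\top X)$.

We use the following form of $\mathrm{MIP}^*=\mathrm{RE}$ [13], taken from [14, Theorems 1.1 and 2.31]. From $\mathsf M$ one can compute a game with finitely many questions and answers, a rational distribution $\mu$ on pairs of questions, and a winning predicate. A strategy assigns to each question $x$ a projective measurement $(P_{x,i})_i$ on a common finite-dimensional space. It answers $(i,j)$ to $(x,y)$ with probability $\operatorname{tr}(P_{x,i}P_{y,j})$. If $\mathsf M$ halts, some strategy wins with probability one. Otherwise every strategy wins with probability at most $1/2$.

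Replacing complex entries by real $2\times2$ blocks, we may take the projections to be real.

### A. From the Game to Linear Constraints

Let $e$ and $f$ range over question–answer labels. Call $(e,f)$ *forbidden* if it is a losing pair on questions in the support of $\mu$, or if it consists of two different answers to one question. Define

$$\mathsf B(X)=\begin{pmatrix}X_0-X&X\\-X&X_0-X\end{pmatrix}.$$

Let $\mathcal K\subseteq\mathbb R^{k\times k}$ be the rational subspace of matrices of the form

$$X_0\oplus\bigoplus_e\mathsf B(X_e)\oplus\bigoplus_{(e,f)\ \text{forbidden}}\mathsf B(X_e+X_f),\qquad\text{with }\sum_iX_{x,i}=X_0\text{ for every }x.$$

Let $\mathcal K_n$ be the same space with $n\times n$ matrices in place of scalars.

If $X_0$ is orthogonal and $Y=X_0^\top X$, the blocks of $\mathsf B(X)^\top\mathsf B(X)-I$ are

$$2Y^\top Y-Y-Y^\top\qquad\text{and}\qquad\pm(Y-Y^\top).\tag{18}$$

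Thus $\mathsf B(X)$ is orthogonal exactly when $Y$ is an orthogonal projection.

*If $\mathsf M$ halts,* a perfect strategy has $P_eP_f=0$ on forbidden pairs, because $\operatorname{tr}(P_eP_f)=\|P_eP_f\|_2^2$. Taking $X_0=I$ and $X_e=P_e$ gives an orthogonal element of $\mathcal K_n$. Tensoring every block with $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ makes it hollow.

*If $\mathsf M$ does not halt,* we claim that for a computable $\gamma_0>0$, every orthogonal $O$ satisfies

$$\operatorname{dist}_2(O,\mathcal K_n)^2\ge\gamma_0.\tag{19}$$

Suppose that the distance is $\zeta\le1$, and write $\approx$ for equality up to $C\zeta$ in $\|\cdot\|_2$. The projection $O'$ of $O$ onto $\mathcal K_n$ acts only on the block indices, so $O'$ has operator norm at most $C$. Also $O'^\top O'\approx I$. In particular, $X_0^\top X_0\approx I$ and $X_0X_0^\top\approx I$.

Let $Y_e$ be the symmetric part of $X_0^\top X_e$. The computation (18) gives $Y_e^2\approx Y_e$. For forbidden pairs it also gives $(Y_e+Y_f)^2\approx Y_e+Y_f$, that is, $Y_eY_f+Y_fY_e\approx0$. Multiply this by $Y_e$ on the left, and then on both sides. It follows that $Y_eY_f\approx0$. Moreover, $\sum_iY_{x,i}\approx I$.

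Fix $x$, number its answers $1,\dots,l$, and put $H=\sum_ii\,Y_{x,i}$. For each fixed polynomial $p$, we have $p(H)\approx\sum_ip(i)Y_{x,i}$. Thus $\prod_i(H-i)\approx0$. Round each eigenvalue $\lambda$ of $H$ to a nearest element of $[l]$. It moves by at most $2^{l-1}\prod_i|\lambda-i|$, so the rounded matrix $H'$ satisfies $H'\approx H$. By Lagrange interpolation, the spectral projections of $H'$ satisfy $P_{x,i}\approx Y_{x,i}$.

These projections form a strategy that loses with probability at most $C\zeta^2$. This probability is at least $1/2$, which proves (19).

### B. From Linear Constraints to the Function $q$

The squared distance is a quadratic form in the blocks of $O$. With $J=k^4$ terms and rational coefficients $\pi_j$, write it as

$$\operatorname{dist}_2(O,\mathcal K_n)^2=\sum_{j=1}^J\pi_j\operatorname{tr}\big(O_{a_jb_j}O_{c_jd_j}^\top\big).$$

Put $r=2Jk$, and split the $r$ indices into groups of size $k$, labeled $1,\dots,J,1',\dots,J'$. Let $P$ be scalar on each group, with the distinct values $\Lambda',2\Lambda',\dots,2J\Lambda'$. With $\mathbf e_1,\dots,\mathbf e_k$ the standard basis of $\mathbb R^k$, let the nonzero parts of $T$ be

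$$T_{jl'}=\Lambda I,\quad T_{l'j}=I\quad(j\ne l),\qquad T_{jj'}=-\tfrac{\pi_j}2\,\mathbf e_{b_j}\mathbf e_{d_j}^\top,\quad T_{j'j}=\mathbf e_{c_j}\mathbf e_{a_j}^\top.$$

The integers $\Lambda,\Lambda'\ge1$ are chosen below, and the constants $C$ do not depend on them. Put $v=\operatorname{Tr}P^2+2\Lambda kJ(J-1)$, where this trace is that of the $r\times r$ matrix.

Let $W$ be a contraction, and let $W^\circ=\bigoplus_jW_j\oplus\bigoplus_jW_{j'}$ be its group-diagonal part. Then

$$\operatorname{tr}(TW^\circ TW^\circ)=2\Lambda\sum_{j\ne l}\operatorname{tr}(W_{l'}W_j)-\sum_j\pi_j\operatorname{tr}\big((W_j)_{a_jb_j}(W_{j'})_{d_jc_j}\big).\tag{20}$$

If $\mathsf M$ halts, take $W=W^\circ$ with $W_j=O$ and $W_{j'}=O^\top$, where $O\in\mathcal K_n$ is hollow and orthogonal. Then $q(W)=v$.

Suppose that $\mathsf M$ does not halt. Put

$$\delta_1=\|W-W^\circ\|_2,\qquad\delta_2^2=\sum_{j\ne l}\big(k-\operatorname{tr}(W_{l'}W_j)\big).$$

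Since $W$ is a contraction,

$$\operatorname{tr}(PWPW^\top)\le\operatorname{Tr}P^2-\tfrac12\|PW-WP\|_2^2\le\operatorname{Tr}P^2-\tfrac12\Lambda'^2\delta_1^2.$$

Replacing $W$ by $W^\circ$ changes $\operatorname{tr}(TWTW)$ by at most $C\Lambda^2\delta_1$. Next,

$$k-\operatorname{tr}(W_{l'}W_j)\ge\tfrac12\|W_j-W_{l'}^\top\|_2^2+\tfrac12\big(k-\|W_j\|_2^2\big).$$

Let $O$ be an orthogonal polar factor of $W_1$, so that $\|W_1-O\|_2^2\le k-\|W_1\|_2^2$. The graph joining $j$ to $l'$ for $j\ne l$ is connected. Hence every $W_j$ and every $W_{j'}^\top$ is within $C\delta_2$ of $O$. By (19), the last sum in (20) is at least $\gamma_0-C\delta_2$. Altogether,

$$q(W)\le v-\gamma_0+\big(C\delta_2-2\Lambda\delta_2^2\big)+\big(C\Lambda^2\delta_1-\tfrac12\Lambda'^2\delta_1^2\big)\le v-\gamma_0+\frac{C^2}{8\Lambda}+\frac{C^2\Lambda^4}{2\Lambda'^2}.$$

Choose $\Lambda$, and then $\Lambda'$, so large that the last two terms sum to at most $\gamma_0/2$ and $S$ is positive definite. Taking $\gamma_0$ rational and $\gamma_1=\gamma_0/2$ completes the proof. ∎

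## References

[1] T. Berger, Z. Zhang, and H. Viswanathan, "The CEO problem," *IEEE Trans. Inf. Theory*, 1996.

[2] T. A. Courtade and T. Weissman, "Multiterminal source coding under logarithmic loss," *IEEE Trans. Inf. Theory*, 2014.

[3] H. Wu and H. Joudeh, "Exponential error bounds for information bottleneck source coding problems," arXiv:2510.08364.

[4] Z. Goldfeld, H. H. Permuter, and G. Kramer, "Duality of a source coding problem and the semi-deterministic broadcast channel with rate-limited cooperation," arXiv:1405.7812.

[5] T. Weissman and N. Merhav, "Tradeoffs between the excess-code-length exponent and the excess-distortion exponent in lossy source coding," *IEEE Trans. Inf. Theory*, 2002.

[6] B. G. Kelly and A. B. Wagner, "Reliability in source coding with side information," *IEEE Trans. Inf. Theory*, 2012.

[7] D. Takeuchi and S. Watanabe, "Tight exponential strong converse for source coding problem with encoded side information," arXiv:2209.10275.

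[8] S. Watanabe, "Tight exponential strong converses for lossy source coding with side-information and distributed function computation," arXiv:2504.16380.

[9] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, 1979.

[10] M. Huang, Y. Liu, and Y. Liu, "Sub-optimality of Marton's inner bound for the two-receiver broadcast channel," arXiv:2608.19869.

[11] C. T. Li, "Undecidability of network coding, conditional information inequalities, and conditional independence implication," arXiv:2205.11461.

[12] H. Boche and C. Deppe, "Computability of the channel reliability function and related bounds," arXiv:2101.09754.

[13] Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, "MIP* = RE," arXiv:2001.04383.

[14] L. Bowen, M. Chapman, and T. Vidick, "The Aldous–Lyons conjecture II: Undecidability," arXiv:2501.00173.

[15] R. Wydaeghe, "The uncomputability of Gaussian network capacity," arXiv:2612.51166.

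[16] M. Xiao, "The uncomputability of quantum capacity," arXiv:2612.19998.

[17] O. Regev and T. Vidick, "Quantum XOR games," *ACM Trans. Comput. Theory*, 2015.

[18] Y. Y. Shkel and S. Verdú, "A single-shot approach to lossy source coding under logarithmic loss," *IEEE Trans. Inf. Theory*, 2018.

[19] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, 1986.

[20] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[21] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[22] M. Payaró and D. P. Palomar, "Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2009.

[23] R. Ahlswede, "Coloring hypergraphs: A new approach to multi-user source coding, II," *J. Combin. Inform. System Sci.*, 1980.
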